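\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[all]{xy}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\idx}{index}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Ksp}{K_0^{sp}}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{setup}[lemma]{Setup}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}
\title[Grothendieck groups via homotopy pullbacks]{Grothendieck groups and cluster tilting subcategories via homotopy pullbacks}
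\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a $\Hom$-finite triangulated category over a field, in which idempotents split. Fedele proved that, if $\cC$ has a Serre functor and a locally bounded $n$-cluster tilting subcategory $\cT$, then $K_0(\cC)$ is the quotient of $\Ksp(\cT)$ by the relations coming from Auslander--Reiten $(n+2)$-angles. She also proved that $K_0(\cC)\cong K_0(\cS)$ for each $d$-cluster tilting subcategory $\cS$ with $\Sigma^d\cS=\cS$. We give a short, elementary proof of both theorems in full generality. It rests on one identity between the four sides of a homotopy pullback square. This identity replaces both the horseshoe argument and the theory of the error term of the index.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an arbitrary field and $\cC$ is an essentially small, $k$-linear, $\Hom$-finite triangulated category in which idempotents split. Its suspension is $\Sigma$ and its Grothendieck group is $K_0(\cC)$. For an additive subcategory $\cU$, we write $\Ksp(\cU)$ for the split Grothendieck group.

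{\bf Previous results.}
Xiao and Zhu \cite[Theorem 2.1]{XZ} showed that Auslander--Reiten triangles give all the relations of $K_0(\cC)$ when $\cC$ has finite type. In an algebraic $2$-Calabi--Yau setting, Palu \cite[Theorem 10]{P} presented $K_0(\cC)$ by means of the exchange triangles of a cluster tilting subcategory. The five statements below are the higher analogues due to Fedele \cite{F}, and we keep her labels.

{\bf The higher cluster tilting theorem.}
Suppose that $\cC$ has a Serre functor $\bS$, and that $\cT\subseteq\cC$ is $n$-cluster tilting with $n\geq 2$ and $\Ind\cT$ locally bounded. Put $\bS_n=\bS\Sigma^{-n}$. Each $M\in\Ind\cT$ has an Auslander--Reiten $(n+2)$-angle
\[
\bS_n(M)\rightarrow T_{n-1}\rightarrow\dots\rightarrow T_0\rightarrow M\rightarrow \bS(M),
\]
to which we attach the element
\[
\rho_M=-[M]+(-1)^n[\bS_n(M)]+\sum_{i=0}^{n-1}(-1)^i[T_i]\in\Ksp(\cT).
\]

{\bf Theorem A.} {\em The inclusion of $\cT$ induces an isomorphism
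\[
\Ksp(\cT)\big/\langle\rho_M\mid M\in\Ind\cT\rangle\cong K_0(\cC).
\]}

{\bf Corollary B.} {\em If moreover $n$ is even and $\cC$ is $n$-Calabi--Yau, then $K_0(\cC)$ is the quotient of $\Ksp(\cT)$ by the elements $\sum_{i=0}^{n-1}(-1)^i[T_i]$, one for each $M\in\Ind\cT$.}

{\bf The higher angulated theorem.}
Suppose instead that $\cS\subseteq\cC$ is $d$-cluster tilting with $d\geq1$ and $\Sigma^d\cS=\cS$. Then $\cS$ is $(d+2)$-angulated, and $K_0(\cS)$ is the quotient of $\Ksp(\cS)$ by the alternating sums of the $(d+2)$-angles, see \cite{GKO} and \cite{BT}.

{\bf Theorem C.} {\em The inclusion of $\cS$ induces an isomorphism $K_0(\cS)\cong K_0(\cC)$.}

{\bf Theorem D.} {\em If the hypotheses of Theorems A and C hold with $n=2d$ and $\cT\subseteq\cS$, then $K_0(\cC)\cong K_0(\cS)$ is the quotient of $\Ksp(\cT)$ by the elements $-[M]+[\bS_n(M)]+\sum_{i=0}^{n-1}(-1)^i[T_i]$, one for each $M\in\Ind\cT$.}

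{\bf Corollary E.} {\em If moreover $\cC$ is $n$-Calabi--Yau, then $K_0(\cS)$ is the quotient of $\Ksp(\cT)$ by the elements $\sum_{i=0}^{n-1}(-1)^i[T_i]$.}

{\bf Earlier proofs.}
The main input in \cite{F} is J{\o}rgensen's theorem \cite[Section 4]{J}, extending work of Palu \cite{P0}, that the index is additive on triangles up to an error term given by a homomorphism $\theta:K_0(\mmod\cT)\rightarrow\Ksp(\cT)$. To obtain it, one proves additivity on relatively exact triangles by resolving their terms simultaneously. One then uses the equivalence $(\cT*\Sigma\cT)/[\Sigma\cT]\simeq\mmod\cT$ to lift modules, images and short exact sequences to $\cC$.

Ogawa and Shah \cite{OS} simplified parts of this theory and extended Theorem C, using a resolution theorem and localisation for extriangulated categories. Fedele, J{\o}rgensen and Shah \cite{FJS} derived the error term from a homomorphism defined on $K_0(\mmod\cC)$. Presentations of $K_0(\cC)$ of the same kind as our Proposition \ref{prop_kernel} appear in Chen, Li, Zhang and Zhao \cite[Corollary 4.10]{CLZZ} and in Wang \cite[Theorem 5.4]{W}.

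{\bf The proof in this paper.}
We attach the error term to a morphism rather than to a module. If $X\rightarrow Y\xrightarrow{f}Z\rightarrow\Sigma X$ is a triangle, set $\delta(f)=\idx X-\idx Y+\idx Z$. Parallel sides $f,f'$ and $g,g'$ of a homotopy pullback square have isomorphic cones, so
\[
\delta(f)-\delta(f')=\delta(g)-\delta(g').
\]
Taking $g$ to be a cover proves additivity on relatively exact triangles and leads to Theorem C. Taking $g$ to be a sum of right almost split morphisms proves Theorem A. We need no homomorphism $\theta$, no lifting of modules, no horseshoe or $3\times3$ diagram and no extriangulated structure. Apart from basic facts on triangulated and Krull--Schmidt categories, we quote only the two results which give meaning to the statements: the existence of Auslander--Reiten $(n+2)$-angles, and the $(d+2)$-angulation of $\cS$.

The ingredients have precedents. Lemma \ref{lemma_square}(a) and (b) are standard, see \cite[Section 1.4]{N}. The statement of Lemma \ref{lemma_epi} is in \cite[Section 3]{J}. Our proof of it uses the pullback from Schanuel's lemma, which also rotates triangles in a stable category. The induction proving Theorem A is close to the one Zhou and Zhu \cite[Section 3]{ZZ} use for ordinary Auslander--Reiten relations, itself related to the functorial method of Enomoto \cite{E}. Our contribution is to obtain every step of the higher theorems from the displayed identity.

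Section \ref{sec_setup} fixes notation. Section \ref{sec_pullback} proves the identity and computes the kernel of $\Ksp(\cU)\rightarrow K_0(\cC)$ for any higher cluster tilting subcategory $\cU$. Theorems A and C are deduced in Sections \ref{sec_T} and \ref{sec_S}, and combined in Section \ref{sec_both}.

\section{Setup and definitions}\label{sec_setup}

The category $\cC$ is Krull--Schmidt. For a morphism $f:Y\rightarrow Z$, we define $K(f)$, up to isomorphism, by a triangle $K(f)\rightarrow Y\xrightarrow{f}Z\rightarrow\Sigma K(f)$.

\begin{setup}
Fix $m\geq1$ and an \emph{$m$-cluster tilting} subcategory $\cU\subseteq\cC$. This is a full, functorially finite subcategory such that
\[
\cU=\{X\mid\cC(\cU,\Sigma^jX)=0\text{ for }0<j<m\}
=\{X\mid\cC(X,\Sigma^j\cU)=0\text{ for }0<j<m\}.
\]
We abbreviate $\cC(-,X)|_{\cU}$ to $FX$.
\end{setup}

Every $X\in\cC$ has a \emph{$\cU$-cover} $p_X:U_X\rightarrow X$, that is, a right minimal morphism with $U_X\in\cU$ and $Fp_X$ surjective. Covers are unique up to isomorphism, and a finite direct sum of covers is a cover. Put $\Omega X=K(p_X)$. Then $\Omega$ respects finite direct sums and vanishes on $\cU$. The next lemma is \cite[Corollary 3.3]{IY}, and we include the argument.

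\begin{lemma}\label{lemma_finite}
For each $X\in\cC$, the object $\Omega^{m-1}X$ lies in $\cU$.
\end{lemma}

\begin{proof}
It suffices to show that $F(\Sigma^j\Omega^iX)=0$ for $1\leq j\leq i\leq m-1$. We use induction on $i$. With $Y=\Omega^{i-1}X$, there is an exact sequence
\[
F(\Sigma^{j-1}U_Y)\rightarrow F(\Sigma^{j-1}Y)\rightarrow F(\Sigma^j\Omega Y)\rightarrow F(\Sigma^jU_Y)=0.
\]
The first map is surjective: for $j=1$ it is $Fp_Y$, and for $j\geq2$ its target is zero by induction.
\end{proof}

\begin{defn}
Let $\ell(X)$ be the least $i\geq0$ with $\Omega^iX\in\cU$. As in \cite[Section 3]{J}, the \emph{index} of $X$ is
\[
\idx X=\sum_{i=0}^{m-1}(-1)^i[U_{\Omega^iX}]\in\Ksp(\cU).
\]
The \emph{defect} of a morphism $f:Y\rightarrow Z$ is
\[
\delta(f)=\idx K(f)-\idx Y+\idx Z\in\Ksp(\cU).
\]
\end{defn}

\begin{remark}\label{rmk_basic}
The following are immediate from the definitions, where $U\in\cU$.
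\begin{enumerate}[label=(\alph*)]
\item We have $\ell(X\oplus U)=\ell(X)$, and $\ell(\Omega X)=\ell(X)-1$ if $X\notin\cU$.
\item We have $\idx U=[U]$ and $\idx X=[U_X]-\idx\Omega X$. Hence $\delta(p_X)=0$.
\item The index and the defect are invariant under isomorphism and additive on direct sums. Hence split epimorphisms have defect zero.
\end{enumerate}
\end{remark}

\section{Homotopy pullbacks and Grothendieck groups}\label{sec_pullback}

Given $f:Y\rightarrow Z$ and $g:W\rightarrow Z$, choose a triangle as on the left. The resulting commutative square is the \emph{homotopy pullback} of $f$ and $g$.
\begin{equation}\label{eq_square}
P\xrightarrow{\left(\begin{smallmatrix}g'\\f'\end{smallmatrix}\right)}Y\oplus W\xrightarrow{(f,\,-g)}Z\rightarrow\Sigma P
\qquad\qquad
\vcenter{\xymatrix{P\ar[r]^{f'}\ar[d]_{g'}&W\ar[d]^{g}\\Y\ar[r]_{f}&Z}}
\end{equation}
The symbols $P$, $f'$ and $g'$ will always have this meaning.

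\begin{lemma}\label{lemma_square}
The square \eqref{eq_square} has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $K(f')\cong K(f)$ and $K(g')\cong K(g)$.
\item A morphism $w:V\rightarrow W$ factors through $f'$ if and only if $gw$ factors through $f$. A morphism $y:V\rightarrow Y$ factors through $g'$ if and only if $fy$ factors through $g$.
\item $\delta(f)-\delta(f')=\delta(g)-\delta(g')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $f$ as the inclusion $Y\rightarrow Y\oplus W$ followed by $(f,-g)$. The octahedral axiom gives a triangle $W\rightarrow\Sigma K(f)\rightarrow\Sigma P\rightarrow\Sigma W$ whose last morphism is $\pm\Sigma f'$. So $K(f')\cong K(f)$. The inclusion of $W$ gives the other isomorphism.

(b) If $w=f'v$, then $gw=fg'v$. If $gw=fy$, then $\left(\begin{smallmatrix}y\\w\end{smallmatrix}\right)$ is killed by $(f,-g)$ and so lifts to $P$. The second claim is symmetric.

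(c) By (a), both sides equal $\idx P-\idx Y-\idx W+\idx Z$.
\end{proof}

\begin{lemma}\label{lemma_epi}
If $f:Y\rightarrow Z$ is such that $Ff$ is surjective, then $\delta(f)=0$.
\end{lemma}

\begin{proof}
We use induction on $\ell(K(f))+\ell(Y)+\ell(Z)$. If $Z\in\cU$, then $f$ is a split epimorphism and we are done. Otherwise, form \eqref{eq_square} with $g=p_Z:U_Z\rightarrow Z$.

Since $g$ factors through $f$, Lemma \ref{lemma_square}(b) shows that $f'$ is a split epimorphism. Thus $P\cong K(f)\oplus U_Z$ and $\delta(f')=0$. Also $\delta(g)=0$, so $\delta(f)=-\delta(g')$.

Since $Fg$ is surjective, so is $Fg'$, again by Lemma \ref{lemma_square}(b). The induction parameter of $g':P\rightarrow Y$ is
\[
\ell(\Omega Z)+\ell(P)+\ell(Y)=\ell(Z)-1+\ell(K(f))+\ell(Y).
\]
Hence $\delta(g')=0$ by induction.
\end{proof}

\begin{lemma}\label{lemma_image}
In \eqref{eq_square}, if $\im Ff\subseteq\im Fg$, then $\delta(f)=\delta(g)+\delta(f')$. If the two images are equal, then $\delta(f)=\delta(g)$.
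\end{lemma}

\begin{proof}
By Lemma \ref{lemma_square}(b), the inclusion of images says that $Fg'$ is surjective. So $\delta(g')=0$ by Lemma \ref{lemma_epi}, and Lemma \ref{lemma_square}(c) gives the first claim. If the images are equal, then $\delta(f')=0$ for the same reason.
\end{proof}

\begin{proposition}\label{prop_kernel}
The homomorphism $\pi:\Ksp(\cU)\rightarrow K_0(\cC)$ given by $[U]\mapsto[U]$ is surjective. Its kernel is the subgroup $D$ generated by the defects of the morphisms in $\cU$.
\end{proposition}

\begin{proof}
The triangles defining the objects $\Omega^iX$ show that $\pi(\idx X)=[X]$. So $\pi$ is surjective and kills every defect.

Let $f:Y\rightarrow Z$ be any morphism in $\cC$. Lemma \ref{lemma_image} with $g=p_Z$ gives $\delta(f)=\delta(f')$, where $f':P\rightarrow U_Z$. The morphism $h=f'p_P$ lies in $\cU$ and satisfies $\im Fh=\im Ff'$. By the same lemma, $\delta(f')=\delta(h)\in D$.

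Thus the index is additive on all triangles modulo $D$, and induces a homomorphism $K_0(\cC)\rightarrow\Ksp(\cU)/D$. Its composite with $\pi$ is the quotient map, because $\idx U=[U]$ for $U\in\cU$. Hence $\Ker\pi\subseteq D$.
\end{proof}

\section{A locally bounded $n$-cluster tilting subcategory $\cT\subseteq\cC$}\label{sec_T}

\begin{setup}
In this section $\cC$ has a Serre functor $\bS$, and $\cU=\cT$ is $n$-cluster tilting with $n\geq2$. We choose a set $\Ind\cT$ of representatives for its indecomposable objects and assume that it is \emph{locally bounded}: each member has non-zero morphisms from or to only finitely many members.
\end{setup}

\begin{remark}\label{rmk_AR}
By \cite[Definition 3.8 and Theorem 3.10]{IY}, each $M\in\Ind\cT$ has an Auslander--Reiten $(n+2)$-angle. It is spliced from triangles
\[
X_{i+1}\rightarrow T_i\rightarrow X_i\rightarrow\Sigma X_{i+1}\qquad(0\leq i\leq n-1),
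\]
where $X_0=M$, $X_n=\bS_n(M)\in\cT$ and $T_i\in\cT$. For $i\geq1$, the morphism $T_i\rightarrow X_i$ is a $\cT$-cover. The morphism $\tau_M:T_0\rightarrow M$ is \emph{right almost split} in $\cT$: a morphism $T\rightarrow M$ with $T\in\cT$ factors through $\tau_M$ exactly when it is not a split epimorphism.

So $K(\tau_M)=X_1$ and $X_i\cong\Omega^{i-1}X_1$ for $1\leq i\leq n$. Therefore
\begin{equation}\label{eq_rho}
\delta(\tau_M)=\sum_{i=1}^{n-1}(-1)^{i-1}[T_i]+(-1)^{n-1}[\bS_n(M)]-[T_0]+[M]=-\rho_M.
\end{equation}
\end{remark}

Recall that a morphism is \emph{radical} if its matrix, with respect to decompositions into indecomposables, has no invertible entry. Radical morphisms form an ideal, and a radical morphism to an indecomposable object is not a split epimorphism. By row and column operations, any morphism is isomorphic to the direct sum of an identity and a radical morphism.

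\begin{proof}[Proof of Theorem A]
Let $R$ be the subgroup generated by the $\rho_M$. By \eqref{eq_rho} and Proposition \ref{prop_kernel}, we have $R\subseteq\Ker\pi$, and it remains to show that $\delta(f)\in R$ for each $f:Y\rightarrow Z$ with $Z\in\cT$. We use induction on
\[
c(f)=\sum_{N\in\Ind\cT}\dim_k\Coker\cC(N,f),
\]
which is finite by local boundedness.

Removing an identity summand changes neither $\delta(f)$ nor $c(f)$, so assume that $f$ is radical. If $Z=0$, then $\delta(f)=0$. Otherwise, write $Z=M_1\oplus\dots\oplus M_r$ with $r\geq1$ and $M_j\in\Ind\cT$, and form \eqref{eq_square} with
\[
g=\tau_{M_1}\oplus\dots\oplus\tau_{M_r}:W\rightarrow Z.
\]
Then $W\in\cT$, and $\delta(g)\in R$ by \eqref{eq_rho}. Every radical morphism from an object of $\cT$ to $Z$ factors through $g$, so $\im Ff\subseteq\im Fg$. Lemma \ref{lemma_image} gives
\[
\delta(f)=\delta(g)+\delta(f').
\]
By Lemma \ref{lemma_square}(b), composition with $g$ induces an injection
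\[
\Coker\cC(N,f')\rightarrow\Coker\cC(N,f)
\]
for each $N\in\Ind\cT$, with image $\im\cC(N,g)/\im\cC(N,f)$. It is not surjective for $N=M_1$, because the inclusion $M_1\rightarrow Z$ does not factor through $g$. Hence $c(f')<c(f)$. By induction $\delta(f')\in R$, and so $\delta(f)\in R$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Here $\bS_n(M)\cong M$ and $n$ is even, so the first two terms of $\rho_M$ cancel.
\end{proof}

\begin{remark}
The Serre functor and the condition $n\geq2$ served only to quote Remark \ref{rmk_AR}. For any $n\geq1$ and any right almost split morphisms $\tau_M$ in a locally bounded $\cT$, the same induction shows that the $\delta(\tau_M)$ generate $\Ker\pi$. With $n=1$ and Auslander--Reiten triangles, this gives the theorem of Xiao and Zhu, a case not covered by the argument of \cite{F}.
\end{remark}

\section{A $d$-cluster tilting subcategory $\cS\subseteq\cC$ with $\Sigma^d\cS=\cS$}\label{sec_S}

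\begin{setup}
In this section $\cU=\cS$ is $d$-cluster tilting with $d\geq1$ and $\Sigma^d\cS=\cS$. We assume neither a Serre functor nor local boundedness.
\end{setup}

By \cite[Theorem 1]{GKO}, the category $\cS$ is $(d+2)$-angulated. Its $(d+2)$-angles are exactly the sequences $S_{d+1}\rightarrow\dots\rightarrow S_0\rightarrow\Sigma^dS_{d+1}$ in $\cS$ which are spliced from triangles
\begin{equation}\label{eq_tower}
Y_{i+1}\rightarrow S_{i+1}\rightarrow Y_i\rightarrow\Sigma Y_{i+1}\qquad(0\leq i\leq d-1)
\end{equation}
in $\cC$ with $Y_0=S_0$ and $Y_d=S_{d+1}$. By definition $K_0(\cS)=\Ksp(\cS)/E$, where $E$ is generated by the corresponding sums $\sum_{i=0}^{d+1}(-1)^i[S_i]$.

\begin{proof}[Proof of Theorem C]
By Proposition \ref{prop_kernel}, it suffices to prove $E=\Ker\pi$. The triangles \eqref{eq_tower} give $[S_{i+1}]=[Y_i]+[Y_{i+1}]$ in $K_0(\cC)$, so each generator of $E$ telescopes to zero there. Thus $E\subseteq\Ker\pi$, as already observed in \cite[Theorem 3.1]{BT}.

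Conversely, let $h:S_1\rightarrow S_0$ be a morphism in $\cS$. Put $Y_i=\Omega^{i-1}K(h)$ for $1\leq i\leq d$, and let $S_{i+1}\rightarrow Y_i$ be an $\cS$-cover for $1\leq i\leq d-1$. By Lemma \ref{lemma_finite}, the object $S_{d+1}:=Y_d$ lies in $\cS$. So we have triangles \eqref{eq_tower}, and hence a $(d+2)$-angle. By the definition of the index,
\[
\delta(h)=\sum_{i=2}^{d+1}(-1)^i[S_i]-[S_1]+[S_0]\in E.
\]
These defects generate $\Ker\pi$ by Proposition \ref{prop_kernel}.
\end{proof}

\section{Both subcategories together, with $n=2d$}\label{sec_both}

\begin{proof}[Proof of Theorem D and Corollary E]
By Theorems A and C, both $\Ksp(\cT)/\langle\rho_M\rangle$ and $K_0(\cS)$ are isomorphic to $K_0(\cC)$. As $n=2d$ is even, $\rho_M$ has the form stated in Theorem D. In the $n$-Calabi--Yau case, its first two terms cancel as in Corollary B.
\end{proof}

\end{document}
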